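\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\setK}{\mathbb{K}}
\newcommand{\setF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Realizing cobordism classes by the multiple points of immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We ask which cobordism classes occur as \(k\)-tuple point manifolds of
  immersions into Euclidean space.  In every large codimension, all
  unoriented, oriented and complex classes occur once \(k\) is inverted.  For
  odd \(k\), every closed manifold is even diffeomorphic to a \(k\)-tuple
  point manifold; in particular, there are immersions with exactly one
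  \(k\)-tuple point.  The primes dividing \(k\) behave in the opposite way.
  In almost all codimensions, high powers of them divide the Chern numbers and
  the Pontrjagin numbers, where for the latter we exclude the prime \(2\) if
  \(k \equiv 2 \pmod 4\).  If \(4\) divides \(k\), then the number of isolated
  \(k\)-tuple points is even in almost all codimensions, including every odd
  codimension greater than one.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider a generic immersion \(f\colon M \looparrowright \setR^{d+km}\) of
codimension \(m\), where \(M\) is a closed smooth manifold.

\paragraph{Aims}

The \(k\)-element subsets of \(M\) on which \(f\) is constant form a closed
\(d\)-dimensional manifold \(\Delta_k(f)\).  Its characteristic numbers were
computed by Sz\H ucs \cite{Szucs98} and, for arbitrary targets, by Braun
\cite{Braun}, following the work of Herbert \cite{Herbert} and Ronga
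\cite{Ronga}.  For instance, if \(M\) is oriented, \(m\) is even and \(e\) is
the normal Euler class, then the signature is
\begin{equation}
  \label{eq:signature}
  \sigma(\Delta_k(f)) = \frac{(-1)^{k-1}}{k}
  \left\langle e^{k-1} L(M)^k, [M] \right\rangle .
\end{equation}

Such formulas give the cobordism class of \(\Delta_k(f)\) when \(f\) is known.
Our subject is the inverse question: which classes occur?  Rationally the
formulas answer it, because the normal characteristic numbers of an immersion
can be prescribed up to a common multiple.  Integrally it is a question about
the stable homotopy of a Thom space in a dimension about \(k\) times its
connectivity.

We answer the question for all \(k\) and \(d\), in large codimension, at every
prime not dividing \(k\): there is no restriction at all
(Theorems~\ref{th:realization} and~\ref{th:diffeo}).  We also show that the
primes dividing \(k\) do impose strong restrictions
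(Theorems~\ref{th:divisibility} and~\ref{th:parity}).

\paragraph{Special cases}

The oldest case is \(d=0\), where one asks whether the number of \(k\)-tuple
points can be odd.  Whitney's immersed sphere has one double point, and Boy's
surface has one triple point.  Codimension one was settled by Banchoff
\cite{Banchoff}, Freedman \cite{Freedman}, Eccles \cite{Eccles80,Eccles81} and
Lannes \cite{Lannes}.  There the answer is positive only for
\(k \in \{1,3,4,7\}\) and for those \(k\) in which a framed manifold of
Kervaire invariant one exists.  For oriented manifolds in codimension two, a
theorem of Mosher \cite{Mosher} shows that the signed number of \(k\)-tuple
points is a multiple of \((k-1)!\).  So in these codimensions the obstructions
grow with \(k\).

In higher codimension, the earlier results known to us concern small \(k\) and
\(d\).  Examples are the work of Eccles and Mitchell \cite{EM} on triple
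points and that of Asadi-Golmankhaneh and Eccles \cite{AGE} on double point
surfaces.  We are not aware of an earlier construction giving an odd number of
\(k\)-tuple points for infinitely many \(k\).  Our divisibility theorem
extends results of Rees and Thomas \cite{RT} and Stong \cite{Stong02} on top
normal characteristic numbers, which correspond to \(d=0\) and \(k=2,3\).

\paragraph{The main idea}

We need immersions for which a high power of the normal Euler class is not
divisible by a given prime.  We find them on flag manifolds, which are stably
parallelizable and yet carry long cup products.  The construction allows one
free line bundle as a parameter.  This turns it into an orientation of a ring
spectrum, and the orientation carries us from \(d=0\) to arbitrary \(d\).  The
last step is modelled on Snaith's construction of cobordism by inverting a
homotopy class \cite{Snaith}.

\section{Main results}
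\label{sec:main-results}

\subsection{Notation}

Throughout the paper, \(k \geq 2\) and \(d \geq 0\) are fixed integers.

\paragraph{Structures}

The letter \(G\) stands for \(O\), \(SO\) or \(U\).  A \emph{\(G\)-immersion}
is a generic immersion of a closed manifold into Euclidean space whose normal
bundle \(\nu\) has, respectively, no further structure, an orientation, or a
complex structure.  The codimension \(m\) is the real rank of \(\nu\).  It is
assumed to be even unless \(G=O\).  The elements of a point of \(\Delta_r(f)\)
are called its \emph{sheets}.  The natural map of \(\Delta_r(f)\) to Euclidean
space is an immersion, and its normal space is the sum of the normal spaces of
the sheets.  Thus \(\Delta_r(f)\) has a \(G\)-structure too.

\paragraph{Groups}

We write \(\Omega^G_d\) for the cobordism group and \(MG\) for its Thom
spectrum.  The classes \([\Delta_k(f)]\) of all \(G\)-immersions \(f\) of
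codimension \(m\) into \(\setR^{d+km}\) form a subgroup
\begin{equation}
  I^G_k(d,m) \subseteq \Omega^G_d .
\end{equation}

\paragraph{Abbreviation}

``Almost all \(m\)'' means all \(m\) outside a set of density zero.  This set
may depend on \(k\) and \(d\).

\subsection{The general theorems}

Away from \(k\), everything is realized.

\begin{theorem}
  \label{th:realization}
  Let \(G\) be \(O\), \(SO\) or \(U\), and let \(m \geq 40k^4(d+k)\).  Then
  the group \(\Omega^G_d / I^G_k(d,m)\) is annihilated by a power of \(k\).
\end{theorem}

For odd \(k\) this says that \(I^O_k(d,m)\) is the whole unoriented cobordism
group.  In that case we can prescribe the manifold itself.

\begin{theorem}
  \label{th:diffeo}
  Let \(k\) be odd and \(m \geq 40k^4(d+k)\).  Then every closed smooth
  \(d\)-manifold is diffeomorphic to \(\Delta_k(f)\) for some generic
  immersion \(f\) of codimension \(m\) into \(\setR^{d+km}\).  For \(d=0\) it
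  is enough that \(m \geq 8k^3\).
\end{theorem}

The next theorem shows that a power of \(k\) is really needed in
Theorem~\ref{th:realization}, and estimates its size from both sides.

\begin{theorem}
  \label{th:divisibility}
  Let \(G\) be \(U\) or \(SO\).
  \begin{enumerate}
  \item[(a)] Let \(p\) be a prime divisor of \(k\).  If \(G=SO\) and \(p=2\),
    suppose that \(4 \mid k\).  Then, for almost all even \(m\), there is a
    power of \(p\) greater than \(m^{1/6}\) which divides all Chern numbers,
    respectively all Pontrjagin numbers, of all elements of \(I^G_k(d,m)\).
  \item[(b)] There is a constant \(C=C(k,d)\) such that the index of
    \(I^G_k(d,m)\) in \(\Omega^G_d\) is at most \(m^C\) for all large even
    \(m\).
  \end{enumerate}
\end{theorem}

For isolated points there is an unoriented counterpart of part~(a).

\begin{theorem}
  \label{th:parity}
  Let \(4 \mid k\).  For every odd \(m \geq 3\) and for almost all even \(m\),
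  each generic immersion of a closed manifold of codimension \(m\) into
  \(\setR^{km}\) has an even number of \(k\)-tuple points.
\end{theorem}

Some questions at the divisors of \(k\) are left open.  We do not find the
exact power of \(p\) in Theorem~\ref{th:divisibility}, and we do not compute
\(I^O_k(d,m)\) for even \(k\) and \(d>0\).  Nor do we decide whether the
number of \(k\)-tuple points can be odd in large codimension when
\(k \equiv 2 \pmod 4\) and \(k \geq 6\).  Whitney's sphere shows that
Theorems~\ref{th:divisibility}(a) and~\ref{th:parity} would be false for
oriented immersions with \(k=2\).

\subsection{Special cases}
\label{sec:special-cases}

The statements below that are not immediate are proved in
Subsection~\ref{sec:proof-special}.

\paragraph{Isolated points}

Suppose that \(k \not\equiv 2 \pmod 4\).  For almost all \(m\), an immersion of
codimension \(m\) with an odd number of \(k\)-tuple points exists if and only
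if \(k\) is odd.  When it exists, there is one with a single \(k\)-tuple
point.

\paragraph{The signature}

Let \(k \geq 3\) and \(4 \mid d\).  For large even \(m\), the values
of~\eqref{eq:signature} are the multiples of a positive integer \(s(m)\), all
of whose prime factors divide \(k\).  For almost all even \(m\) we have
\begin{equation}
  \label{eq:growth}
  m^{1/7} \leq s(m) \leq m^C .
\end{equation}

\paragraph{The range}

The bound on the codimension in Theorems~\ref{th:realization}
and~\ref{th:diffeo} is linear in \(d\), and it cannot be made sublinear.
Indeed, if \(k\) is odd and \(d\) is even, then \((\setR P^2)^{d/2}\) can only
be realized when \(m \geq d/2\).  The bound must also grow with \(k\): if
\(k=2^s+1\) with \(s \geq 1\), then an odd number of \(k\)-tuple points
requires \(m \geq k-2\).

\section{Sketch of proof}

Section~\ref{sec:euler} replaces \(k\) times the class of \(\Delta_k(f)\) by
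the class of the common zero set of \(k-1\) normal vector fields.  This class
is multiplicative in \(f\), and it is induced by a map of spectra.

The essential construction is Proposition~\ref{prop:flag} in
Section~\ref{sec:flags}.  It gives immersions for which the zero set is finite
and its algebraic number of points is a power of \(k\).  They come in a family
parametrized by projective space.  In Section~\ref{sec:finishing} we take
extended powers of this family and obtain a family parametrized by a skeleton
of \(MG\).  Multiplication by the latter turns \(MG\)-homology classes of a
Thom space, which are easy to construct, into stable homotopy classes, that
is, into immersions.  This proves Theorem~\ref{th:realization}, and a cut and
paste argument then gives Theorem~\ref{th:diffeo}.

Section~\ref{sec:divisors} treats the primes dividing \(k\).  Its main tool is
an estimate for the coefficients of a formal group law.

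\section{From multiple points to Euler classes}
\label{sec:euler}

Let \(X_m\) be the Thom space of the universal \(G\)-bundle \(\gamma\) of real
rank \(m\), and let \(u\) be its Thom class.  By Wells's theorem \cite{Wells},
\(\pi^s_n(X_m)\) is the cobordism group of \(G\)-immersions of codimension
\(m\) into \(\setR^n\).  The sum of \(r\) copies of a bundle \(\xi\) is written
\(r\xi\), and \(D_rX\) is the \(r\)th extended power of \(X\).

\paragraph{Herbert's recursion}

An \emph{\(r\)-structure} on a manifold \(W\) consists of an \(r\)-fold
covering \(\pi\colon \widetilde W \to W\), a \(G\)-bundle \(\xi\) of real rank
\(m\) over \(\widetilde W\), and a stable isomorphism between \(\pi_*\xi\) and
the normal bundle of \(W\).  It is \emph{marked} if a section of \(\pi\) is
chosen.  The cobordism groups of these two kinds of structures are
\(\pi^s_*(D_rX_m)\) and \(\pi^s_*(X_m \wedge D_{r-1}X_m)\).

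The manifold \(\Delta_r(f)\) has an \(r\)-structure.  Its \(r\)-fold cover
\(\Delta'_r(f)\), in which one sheet is chosen, has a marked one.  Let
\(Z_r(f) \subseteq M\) be the zero set of a generic section of \((r-1)\nu\).
Its normal bundle in Euclidean space is \(r\nu\), so it has a marked
\(r\)-structure with trivial covering.  The following form of Herbert's
formula is essentially known, see \cite{EG}.

\begin{lemma}
  \label{lem:herbert}
  In the cobordism group of marked \(r\)-structures we have
  \([\Delta'_r(f)] = (-1)^{r-1}[Z_r(f)]\).
\end{lemma}

\begin{proof}
  Let \(\delta\) be induced by the map
  \[
    X_m \wedge D_{r-1}X_m \to X_m \wedge X_m \wedge D_{r-1}X_m
    \to X_m \wedge D_rX_m
  \]
  which repeats the first coordinate.  Geometrically, \(\delta\) passes to the
  zero set of a section of the marked bundle.  Hence
  \(\delta[Z_r(f)]=[Z_{r+1}(f)]\).

  The immersions of \(M\) and \(\Delta_r(f)\) intersect cleanly in the sense
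  of \cite{Ronga}.  One part of the intersection is \(\Delta'_{r+1}(f)\), and
  there they are transverse.  The other part is \(\Delta'_r(f)\), with the
  marked bundle as excess bundle.  After a small generic translation of \(f\),
  the intersection therefore represents
  \([\Delta'_{r+1}(f)] + \delta[\Delta'_r(f)]\).  After a large translation it
  is empty.  The lemma follows by induction from
  \(\Delta'_1(f)=Z_1(f)=M\).
\end{proof}

\paragraph{The map of spectra}

Put \(R_m = \Sigma^{-km}\Sigma^\infty X_m\).  Thus \(\pi_d(R_m)\) is the group
of \(G\)-immersions of codimension \(m\) into \(\setR^{d+km}\).  The inclusion
\(\gamma \to k\gamma\), followed by the classifying map of \(k\gamma\), gives
\[
  \eps\colon R_m \to MG, \qquad \eps[f] = [Z_k(f)].
\]
A \(k\)-fold covering multiplies all characteristic numbers by \(k\).  So
Lemma~\ref{lem:herbert} yields
\begin{equation}
  \label{eq:eps}
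  k[\Delta_k(f)] = (-1)^{k-1} \eps[f] \quad \text{in } \Omega^G_d .
\end{equation}
In particular, the image of \(\eps\) is contained in \(I^G_k(d,m)\).  For
\(\alpha \in \pi_0(R_m)\) we simply have
\(\eps(\alpha) = \langle u^k, \alpha \rangle\).

The Whitney sum defines products \(\mu\colon R_m \wedge R_{m'} \to R_{m+m'}\).
Since \(k(\gamma \oplus \gamma') \cong k\gamma \oplus k\gamma'\), the map
\(\eps\) carries them to the product \(\mu\) of \(MG\).  This is the
multiplicativity found by Lippner and Sz\H ucs \cite{LS}.

\section{The flag manifold construction}
\label{sec:flags}

In this section and in Subsections~\ref{sec:skeleton}
and~\ref{sec:proof-OU} we treat two cases together.  Either \(G=U\), and then
\(\setK=\setC\), \(c=2\) and cohomology is integral.  Or \(G=O\) and \(k\) is
odd, and then \(\setK=\setR\), \(c=1\) and cohomology is taken modulo \(2\).
Let \(P=\setK P^\infty\), with generator \(y \in H^c(P)\).  The Euler class
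\(e(E)\) means the top Chern or Stiefel--Whitney class.

\paragraph{Admissible classes}

Call a class in \(H^{ckn}(B)\) \emph{admissible of rank \(n\)} if it is an
integral linear combination of classes \(e(E)^k\), where \(E\) runs over
\(\setK\)-bundles of rank \(n\) over \(B\).  The zero section and the
classifying map of \(E\) give a map \(B_+ \to X_{cn}\) pulling \(u\) back to
\(e(E)\).  Stable maps can be added.  Hence every admissible class of rank
\(n\) is the pull-back of \(u^k\) under a stable map \(B_+ \to X_{cn}\).

A product of admissible classes is admissible, and the ranks add up.  Every
element of \(H^c(B)\) is the Euler class of a line bundle.  So for
\(x,z \in H^c(B)\) the classes
\begin{equation}
  \label{eq:blocks}
  x^k \qquad \text{and} \qquad
  (x+z)^k - x^k = kx^{k-1}z + (\text{terms divisible by } z^2)
\end{equation}
are admissible of rank one.

\paragraph{Flag manifolds}

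Let \(F_N\) be the manifold of complete flags in \(\setK^N\), of dimension
\(c\binom N2\).  It is stably parallelizable: in the real case it is the
quotient of a Lie group by a finite subgroup, and in the complex case it is a
regular adjoint orbit.  Let \(x_0,\dotsc,x_{N-1}\) be the Euler classes of its
tautological line bundles.  We use the standard fact that a monomial of top
degree in the \(x_i\) takes the value \(\pm 1\) on \([F_N]\) if its exponents
are a permutation of \(0,\dotsc,N-1\), and the value \(0\) otherwise.

\begin{proposition}
  \label{prop:flag}
  For every \(n \geq 8k^3\) there is a map of spectra
  \(\kappa_n\colon \Sigma^{-c}\Sigma^\infty P \to R_{cn}\) whose restriction
  \(\alpha_n \in \pi_0(R_{cn})\) to the bottom cell has the property that
  \(\eps(\alpha_n)\) is a power of \(k\).
\end{proposition}

\begin{proof}
  We assemble the monomial \(\prod x_i^i\) from the leading terms of the
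  classes~\eqref{eq:blocks}.  Put \(K=k(k-1)\) and take \(N \geq 4K\).  Write
  \begin{align*}
    i &= ka_i + r_i, \quad 0 \leq r_i < k, && \text{for } 0 \leq i < K,\\
    i &= ka_i + (k-1)b_i, \quad a_i, b_i \geq 0, && \text{for } K \leq i < N.
  \end{align*}
  In the second line there is exactly one solution with \(b_i<k\).  We call it
  the \emph{standard} one; it satisfies \(ka_i > i-K\).  We use the standard
  solution for \(i<3K\), and allow any solution for \(i \geq 3K\).  Among \(K\)
  consecutive integers each residue modulo \(k\) occurs \(k-1\) times, so
  \[
    \sum_{0 \leq i<K} r_i = \sum_{K \leq i<2K} b_i = \sum_{2K \leq i<3K} b_i
    = (k-1)\binom k2 .
  \]
  Denote this number by \(r\).  Let \(b \geq r\) be the sum of the \(b_i\) over
  \(K \leq i<2K\) and \(3K \leq i<N\).  Let
  \[
    F = F_N \times (S^c)^{b-1},
  \]
  and let \(s_1,\dotsc,s_{b-1}\) be the generators belonging to the spheres.

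  We form two lists of pairs \((x,z)\) of classes on \(F \times P\).
  \begin{itemize}
  \item The first list has \(r\) pairs.  For \(2K \leq i<3K\), the class
    \(x_i\) occurs \(b_i\) times as a first entry.  For \(i<K\), the class
    \(x_i\) occurs \(r_i\) times as a second entry.
  \item The second list has \(b\) pairs.  For each remaining \(i\), the class
    \(x_i\) occurs \(b_i\) times as a first entry.  The second entries are
    \(s_1,\dotsc,s_{b-1}\) and \(y\).
  \end{itemize}
  The class
  \[
    \Pi = \prod_{i=0}^{N-1} x_i^{ka_i} \cdot
    \prod_{(x,z)} \left( (x+z)^k - x^k \right),
  \]
  where the second product is over both lists, is admissible.  Its rank \(n\)
  is the sum of all the \(a_i\) and \(b_i\), so \(kn=\binom N2+b\).  Thus
  \(\dim F = c(kn-1)\), and the integral of \(\Pi\) over \(F\) is a multiple
  of \(y\).  We claim that
  \begin{equation}
    \label{eq:integral}
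    \int_F \Pi = \pm k^{r+b}\, y .
  \end{equation}

  We may compute modulo \(y^2\).  Then every factor from the second list equals
  its leading term \(kx^{k-1}z\).  Expand the factors from the first list.  In
  every resulting monomial, each \(x_i\) with \(i \geq K\) has exponent at
  least \(K\): for \(2K \leq i<3K\) because \(ka_i>K\), and for the other
  \(i\) because the exponent is \(i\).  So if the integral of the monomial is
  not zero, then the exponents of \(x_0,\dotsc,x_{K-1}\) are a permutation of
  \(0,\dotsc,K-1\), and their sum is \(\binom K2\).  The product of the
  leading terms has exactly this degree in \(x_0,\dotsc,x_{K-1}\), and every
  other term has larger degree.  Therefore only
  \(k^{r+b}\, s_1 \dotsm s_{b-1}\, y \prod x_i^i\) contributes.  This
  proves~\eqref{eq:integral}.

  A stable framing of \(F\) gives a stable map \(S^{c(kn-1)} \to F_+\)
  representing \([F]\), and \(P\) is a stable summand of \(P_+\).  Composing
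  with the stable map belonging to \(\pm\Pi\), we obtain
  \[
    S^{c(kn-1)} \wedge P \to (F \times P)_+ \to X_{cn}.
  \]
  By~\eqref{eq:integral}, its desuspension is a map \(\kappa_n\) as required.

  It remains to see which \(n\) occur.  Let \(n(N)\) be the rank when all
  solutions are standard.  For \(i \geq 3K\) we may replace \((a_i,b_i)\) by
  \((a_i-k+1,b_i+k)\) at least twice, and each replacement raises the rank by
  one.  So all ranks from \(n(N)\) to \(n(N)+2(N-3K)\) occur.  As
  \(N \geq 4K\), we have
  \[
    n(N+1)-n(N) = \lceil N/k \rceil \leq 2(N-3K).
  \]
  Hence every \(n \geq n(4K)\) occurs.  Finally,
  \(k \cdot n(4K) = \binom{4K}2+2r \leq 8k^4\).
\end{proof}

\section{Finishing the realization}
\label{sec:finishing}

\subsection{From projective space to the Thom spectrum}
\label{sec:skeleton}

Let \(MG^{(N)}\) be the \(N\)-skeleton of \(MG\).

\begin{lemma}
  \label{lem:skeleton}
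  For every \(N \geq 1\) there is a map
  \(\phi\colon MG^{(N)} \to R_{16ck^3N}\) such that the degree of \(\eps\phi\)
  on the bottom cell is a power of \(k\).
\end{lemma}

\begin{proof}
  Put \(n=8k^3\) and \(Y=\Sigma^{c(kn-1)}P\).  We view \(\kappa_n\) as a stable
  map \(Y \to X_{cn}\).  For every \(s\) it induces a stable map
  \begin{equation}
    \label{eq:extended}
    D_sY \to D_sX_{cn} \to X_{scn},
  \end{equation}
  which is \(\alpha_n^s\) on the bottom cell.

  The space \(Y\) is the Thom space of the sum of the tautological line bundle
  and a trivial bundle over \(P\).  Hence \(D_sY\) is the Thom space of a
  \(\setK\)-bundle of rank \(skn\) over \(B_s = ES_s \times_{S_s} P^s\).  These
  bundles define an \(E_\infty\)-map from \(\coprod_s B_s\) to
  \(\setZ \times BG\).  Group completion gives an infinite loop map
  \(Q_0(P_+) \to BG\).  Its Thom spectrum \(T\) is a commutative ring
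  spectrum, and there are maps
  \[
    \tau_s\colon \Sigma^{-sckn}\Sigma^\infty D_sY \to T.
  \]
  The map \(\tau_1\) is a complex, respectively real, orientation of \(T\).
  Hence there is a map \(MG \to T\) extending the unit; see
  \cite[Part~II]{Adams}, whose argument also applies to the real case.

  The map \(B_s \to Q_0(P_+)\) is an isomorphism on homology in degrees at
  most \(s/2\).  This is the usual homological stability, and it can be read
  off from \cite[Part~I]{CLM}.  By the Thom isomorphism, the cofibre of
  \(\tau_{2N}\) is \(N\)-connected.  In the real case we use here that both
  spectra vanish after inverting \(2\), so that homology modulo \(2\) is
  enough.  Thus \(MG^{(N)} \to T\) lifts through \(\tau_{2N}\), with degree one
  on the bottom cell.  Compose the lift with~\eqref{eq:extended} for \(s=2N\).
\end{proof}

\subsection{Proof of Theorem~\ref{th:realization} for \(O\) and \(U\)}
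\label{sec:proof-OU}

There is nothing to prove if \(G=O\) and \(k\) is even, or if \(G=U\) and
\(d\) is odd.  The case \(d=0\) is contained in Proposition~\ref{prop:flag}.
So let \(d>0\) be a multiple of \(c\).  We invert \(k\) in all groups of this
subsection, and we prove that \(\eps\colon \pi_d(R_m) \to \Omega^G_d\) is onto.

We first look at codimension \(d\).  The map \(\eps\colon R_d \to MG\) is onto
on homology in degrees at most \(d\), for the following three reasons.  The
inclusion \(\gamma \to k\gamma\) induces multiplication by \(e(\gamma)^{k-1}\)
on the cohomology of the Thom spaces, and this is a split monomorphism of
groups.  The map from the base of \(\gamma\) to \(BG\) is \(d\)-connected.
Multiplication by \(k\) on \(BG\) is a homology isomorphism, as \(k\) is
inverted.

The Atiyah--Hirzebruch spectral sequences for \(MG_*(R_d)\) and \(MG_*(MG)\)
collapse.  So \(MG_d(R_d) \to MG_d(MG)\) is onto as well.

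Put \(N=kd\).  The bottom cell of \(R_d\) has dimension \(-(k-1)d\).  Hence
\(\pi_d(MG^{(N)} \wedge R_d)\) maps onto \(MG_d(R_d)\).  Since \(N>d\), we
also have \(\pi_d(MG^{(N)} \wedge MG)=MG_d(MG)\).  Thus the first arrow in
\begin{equation}
  \label{eq:onto}
  \pi_d(MG^{(N)} \wedge R_d) \xrightarrow{1 \wedge \eps}
  \pi_d(MG^{(N)} \wedge MG) \xrightarrow{\mu(\eps\phi \wedge 1)} \Omega^G_d
\end{equation}
is onto, where \(\phi\) is the map of Lemma~\ref{lem:skeleton}.  The second
arrow is onto because its restriction to \(\pi_d(S^0 \wedge MG)\) is
multiplication by a power of \(k\).

By multiplicativity, the composite~\eqref{eq:onto} equals
\(\eps \circ \mu(\phi \wedge 1)\).  So \(\eps\) is onto in codimension
\(16ck^4d+d\).  Multiplying by the classes \(\alpha_n\), we find that it is
onto for every multiple \(m\) of \(c\) with
\begin{equation}
  \label{eq:range}
  m \geq 16ck^4d + d + 8ck^3 .
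\end{equation}
This includes the range of the theorem, which now follows
from~\eqref{eq:eps}.

\subsection{Proof of Theorem~\ref{th:realization} for \(SO\)}

We use the following facts from \cite[Chapters~VIII and~IX]{Stong68}.  The map
\(\Omega^U_* \to \Omega^{SO}_*/\text{torsion}\) is onto.  The torsion subgroup
has exponent two, and it is the image of the map
\(\Omega^O_{j+1} \to \Omega^{SO}_j\) taking the zero set of a section of the
orientation line bundle \(\omega\).  The map
\(\Omega^O_{j+2} \to \Omega^O_j\) taking the zero set of a section of
\(2\omega\) is onto.

In view of the case \(G=U\), we only have to realize a torsion class
\(z \in \Omega^{SO}_d\) when \(k\) is odd.  The zero set of a section of
\(2\omega\) again has \(\omega\) as its orientation bundle.  So the facts above
show that \(z\) is the class of the zero set of a section of \(k\omega\) over
some closed manifold \(W^{d+k}\), and that \(z\) depends only on
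\([W] \in \Omega^O_{d+k}\).

By~\eqref{eq:range} there is an \(O\)-immersion \(f\) of a manifold \(M\), of
codimension \(m-1\), with \([Z_k(f)]=[W]\).  Let \(M' \subseteq M\) be the zero
set of a generic section of \(\det\nu\).  It is immersed with the oriented
normal bundle \(\nu \oplus \det\nu\) of rank \(m\).  Let \(f'\) be a generic
perturbation of this immersion.  Then \(Z_k(f')\) is the zero set of a section
of \(k\det\nu\) over \(Z_k(f)\).  As \(k\) is odd, \(\det\nu\) is the
orientation bundle of \(Z_k(f)\).  Hence \(\eps[f']=z\).

\subsection{Proof of Theorem~\ref{th:diffeo}}

Let \(W\) be the given manifold and put \(n=d+km\).  By
Theorem~\ref{th:realization}, or by Proposition~\ref{prop:flag} if \(d=0\),
there is an immersion \(f\) of codimension \(m\) with
\([Z_k(f)]=[W] \in \Omega^O_d\).  Note that \(m \geq d+2\).

\paragraph{A \boldmath\(k\)-structure on \(W\)}

Choose an integer \(a\) with \(ka \equiv 1 \pmod{2^d}\).  Let \(\nu_W\) be the
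stable normal bundle.  Take bundles \(\xi_1,\dotsc,\xi_k\) of rank \(m\) with
\(\xi_1\) stably equivalent to \((1-(k-1)a)\nu_W\) and the others to
\(a\nu_W\).  Their sum is stably \(\nu_W\), so they define a \(k\)-structure
with trivial covering.

Write \(\bar w\) for the total normal Stiefel--Whitney class.  On a
\(d\)-manifold the \(2^d\)th power of any total Stiefel--Whitney class is
\(1\).  Hence \(w(\xi_i)=\bar w^a\) on \(W\) for all \(i\), and
\(w(\nu)=\bar w^a\) on \(Z_k(f)\).  Thus \((W;\xi_1,\dotsc,\xi_k)\) and
\((Z_k(f);\nu,\dotsc,\nu)\) have the same characteristic numbers.  They are
therefore equal in \(\pi^s_n(X_m^{\wedge k}) = \pi_d(MO^{\wedge k})\), which
is a group of exponent two.  So they are also equal in
\(A=\pi^s_n(D_kX_m)\).

Let \(\theta\colon A \to A\) send a manifold with a \(k\)-structure to its
\(k\)-fold cover.  It is induced by a transfer followed by a projection, and
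this composite is multiplication by \(k\) on homology.  The group \(A\) is a
\(2\)-group, because \(X_m\) becomes \((2m-1)\)-connected when \(2\) is
inverted.  Hence \(\theta\) is an automorphism.  By Lemma~\ref{lem:herbert},
\[
  \theta[\Delta_k(f)] = [Z_k(f)] = k[Z_k(f)] = \theta[Z_k(f)].
\]
We conclude that there is a cobordism \(V\) with a \(k\)-structure
\((\pi,\xi)\) from \(\Delta_k(f)\) to \(W\).

\paragraph{Realizing the cobordism}

This step is a variant of an argument of Hatcher and Quinn \cite{HQ}.  Since
\(d<m\), there are no \((k+1)\)-tuple points, and \(\Delta_k(f)\) is embedded
in \(S^n\).  In each fibre \(\nu_1 \oplus \dotsb \oplus \nu_k\) of a suitable
tubular neighbourhood, \(f\) is the union of the \(k\) subspaces obtained by
omitting one summand.

Extend the embedding to an embedding of \(V\) into \(S^n \times [0,1]\).  The
codimension \(km\) exceeds \(\dim V+1\), so this is possible, and the normal
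bundle is \(\pi_*\xi\).  Put the same union of subspaces into the fibres of a
tubular neighbourhood of \(V\).

Let \(E\) be the complement of the open tubular neighbourhood.  Let
\(E_0 \subseteq \partial E\) be the union of \(E \cap (S^n \times 0)\) and the
sphere bundle of \(V\).  We now have a generic immersion without \(k\)-tuple
points into \(E_0\), and we want to extend it to \(E\).

Such immersions are classified, also relative to a part of the boundary, by
maps to the space of configurations of at most \(k-1\) points in
\(\setR^\infty\) with labels in \(X_m\); see \cite{KS,Szucs86}.  This space is
\((m-1)\)-connected.  By excision, with any coefficients,
\[
  H^j(E,E_0) \cong H^j\bigl(S^n \times [0,1],\, (S^n \times 0) \cup V\bigr)
  \cong H^{j-1}(V,\Delta_k(f)),
\]
and this vanishes for \(j>d+2\).  As \(m \geq d+2\), all obstructions vanish.
Glue the extension to the subspaces around \(V\), and restrict to
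\(S^n \times 1\).  We obtain a generic immersion whose \(k\)-tuple point
manifold is \(W\).  It misses a point of \(S^n\), so it is an immersion into
\(\setR^n\).

\section{The primes dividing \(k\)}
\label{sec:divisors}

\subsection{Proof of Theorem~\ref{th:divisibility}(a)}

Fix a prime \(p\).  For a stably complex manifold with normal Chern roots
\(x_i\), let \(q_a\) be the \(a\)th elementary symmetric function of the
\(x_i^{p-1}\).

\begin{lemma}
  \label{lem:digits}
  Fix \(l \geq 0\).  For all \(a\) outside a set of density zero, there is a
  power of \(p\) greater than \(a^{1/5}\) which divides
  \(\langle q_a x, [Z] \rangle\) for every closed stably complex manifold
  \(Z\) of complex dimension \(D=(p-1)a+l\) and every integral polynomial
  \(x\) of complex degree \(l\) in its Chern classes.
\end{lemma}

\begin{proof}
  Let \(s(n)\) be the sum of the digits of \(n\) in base \(p\).  It is
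  subadditive.  Give \(\setZ[b_1,b_2,\dotsc]\) the valuation \(v\) with
  \(v(p)=p-1\) and \(v(b_i)=i\), the value of a polynomial being the least
  value of its terms.  Put \(b(t)=1+\sum b_it^i\) and consider the genus
  \[
    g(Z) = \Bigl\langle \prod_i (1+x_i^{p-1})\, b(x_i), [Z] \Bigr\rangle .
  \]
  The numbers in the lemma are integral combinations of the coefficients of
  the monomials of weight \(l\) in \(g(Z)\).

  By Quillen's theorem \cite[Part~II]{Adams}, the ring \(\Omega^U_*\) is
  generated by the coefficients \(a_{ij}\), \(i,j \geq 1\), of its formal group
  law.  The complex dimension of \(a_{ij}\) is \(i+j-1\).  The genus \(g\)
  carries this law to \(\psi(\psi^{-1}(t)+\psi^{-1}(t'))\), where
  \(\psi(t)=(t+t^p)b(t)\).

  Say that a power series \(h(t,t')\) with homogeneous parts \(h_n\) has
  \emph{type \(w\)} if all coefficients of \(h_n\) have valuation at least
  \(s(n)-w\).  Types add under multiplication.  Suppose that \(h\) has type
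  \(1\).  Then \(\sum h_n^p\) has type \(1\), and \(h^p-\sum h_n^p\) is \(p\)
  times a series of type \(p\).  So \(h^p\) has type \(1\), and hence \(h^n\)
  has type \(s(n)\).  It follows that series of type \(1\) without constant
  term are closed under substitution.

  The series \(\psi\) has type \(1\), since \(s(i+1)\) and \(s(i+p)\) are at
  most \(i+1\).  So has \(\psi^{-1}\), being the limit of the iteration
  \(h \mapsto t+h-\psi(h)\) started at \(t\).  Thus the formal group law has
  type \(1\).  Modulo \(p\) and the \(b_i\) it is the additive law.  Therefore
  \[
    v(g(a_{ij})) \geq \max\{1,\ s(i+j)-1\}.
  \]
  Consequently, a product of \(j\) generators of total complex dimension \(D\)
  has a genus of valuation at least \(\max\{j,\ s(D+j)-j\}\).

  Put \(r=\lfloor \frac15 \log_p a \rfloor\) and \(V=(p-1)r+l\).  If one of
  the numbers in the lemma is not divisible by \(p^{r+1}\), then
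  \(v(g(Z)) \leq V\).  Hence
  \begin{equation}
    \label{eq:few-digits}
    s(D+j) \leq 2V \leq \tfrac25 (p-1) \log_p a + 2l
    \quad \text{for some } 1 \leq j \leq V .
  \end{equation}
  The average digit is \((p-1)/2\).  So by Hoeffding's inequality, as \(a\)
  runs up to \(A\), only \(O(A^{1-\eta})\) integers can occur as \(D+j\)
  in~\eqref{eq:few-digits}, for some \(\eta>0\).  Each of them comes from
  \(O(\log A)\) values of \(a\).  Thus the exceptional \(a\) have density
  zero.
\end{proof}

Now let \(f\) be a \(G\)-immersion as in Theorem~\ref{th:divisibility}(a).  We
may suppose that \(d=2l\).  The manifold \(Z=Z_{k/p}(f)\) has normal bundle
\(\xi=(k/p)\nu\), of real rank \(2a=km/p\), and its real dimension is
\(2(p-1)a+2l\).  Inside it, \(Z_k(f)\) is the zero set of a section of
\((p-1)\xi\), and the normal bundle of \(Z_k(f)\) in Euclidean space is
\(p\xi\).  Hence every Chern or Pontrjagin number of \(Z_k(f)\) has the form
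\begin{equation}
  \label{eq:numbers}
  \langle e(\xi)^{p-1} x, [Z] \rangle,
\end{equation}
where \(x\) is an integral polynomial in the Chern or Pontrjagin classes of
\(\xi\).

If \(G=U\), then \(e(\xi)^{p-1}=q_a\), and Lemma~\ref{lem:digits} applies.  If
\(G=SO\), \(p=2\) and \(4 \mid k\), then \(\xi=(k/4)\nu \otimes \setC\) is
complex, and the lemma applies again.  If \(G=SO\) and \(p\) is odd, then
\(q_a\) is a polynomial in the Pontrjagin classes, and it equals
\(e(\xi)^{p-1}\) in rational cohomology.  In this case we apply the lemma to a
stably complex manifold with the same Pontrjagin numbers as \(Z\).

So, for almost all \(m\), the numbers~\eqref{eq:numbers} are divisible by a
power of \(p\) greater than \(a^{1/5}\).  By~\eqref{eq:eps}, passing to
\(\Delta_k(f)\) only divides them by \(\pm k\).  This proves part~(a).

\subsection{Proof of Theorem~\ref{th:divisibility}(b)}

It is enough to find, for each prime \(p \mid k\) and each large \(n\), a
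class \(\beta \in \pi_0(R_{2n})\) for \(G=U\) such that the exponent of \(p\)
in \(\eps(\beta)\) is \(O(\log n)\).  Indeed, an integral combination of these
classes and \(\alpha_n\) then has an \(\eps\)-value dividing
\(k^{O(\log n)}\).  Multiply it by the immersions of one fixed codimension in
the range of Theorem~\ref{th:realization}.  This shows that \(k^{O(\log m)}\)
annihilates \(\Omega^G_d/I^G_k(d,m)\), and part~(b) follows.

We construct \(\beta\) from the bottom cell of a stable summand, using the
splitting method of \cite{HK}.  Let \(\mu_1 \geq \dotsb \geq \mu_r\) be positive
integers among which each of \(1,\dotsc,\mu_1\) occurs.  Consider the simple
module of highest weight \((p-1)(\mu_1,\dotsc,\mu_r)\) over the monoid of
\(r \times r\) matrices over \(\setF_p\).  By a theorem of Carlisle and Kuhn
\cite{CK} (see also \cite{MW}), it is a composition factor of
\(\setF_p[x_1,\dotsc,x_r]\) in degree
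\[
  D = \sum_i (p^{\mu_i}-1)
\]
and in no lower degree.  Take \(\mu_1\) maximal with
\(\sum_{j \leq \mu_1}(p^j-1) \leq kn\), and choose the remaining parts
greedily.  Then \(0 \leq kn-D<p\) and \(r=O(\log n)\).

A primitive idempotent belonging to this simple module acts as zero below
degree \(D\), but not in degree \(D\).  Lift it to an integral combination of
cellular self-maps of \((\setC P^\infty)^r\).  This gives a self-map \(\rho\)
of \(B=\Sigma^\infty (\setC P^\infty)^r_+\).  Consider the exact sequence
\[
  \pi_{2D}(B^{(2D)}) \to H_{2D}(B;\setZ) \to \pi_{2D-1}(B^{(2D-2)}).
\]
The last group is finite.  The map \(\rho\) is zero on the mod \(p\) homology of
\(B^{(2D-2)}\), so it raises Adams filtration there.  Hence some power
\(\rho^N\) kills the \(p\)-torsion of the last group.  But \(\rho^N\) is not
zero on \(H_{2D}(B;\setF_p)\).  Thus there is a class in \(\pi_{2D}(B)\) on
which some monomial in the \(x_i\) takes a value prime to \(p\).

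Multiply this class by \(kn-D\) copies of \(S^2\).  We obtain a stable homotopy
class and a monomial of degree \(kn\), in fewer than \(r+p\) variables, whose
pairing is prime to \(p\).  The monomial is a \(k\)th power times \(j<r+p\)
monomials of degree \(k\).  By the identity
\[
  k!\, z_1 \dotsm z_k = \sum_{S \subseteq \{1,\dotsc,k\}} (-1)^{k-|S|}
  \Bigl( \sum_{i \in S} z_i \Bigr)^k ,
\]
its product with \((k!)^j\) is admissible of rank \(n\).  The corresponding
stable map to \(X_{2n}\) sends our homotopy class to the required \(\beta\).

\subsection{Proof of Theorem~\ref{th:parity}}

Put \(k=2r\) and \(h=rm\).  The manifold \(\Delta_r(f)\) has dimension \(h\),
and it is immersed in \(\setR^{2h}\).  Let \(g\) be a generic perturbation of
this immersion.

\begin{lemma}
  \label{lem:double}
  The number of double points of \(g\) and the number of \(k\)-tuple points of
  \(f\) have the same parity.
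\end{lemma}

\begin{proof}
  We work modulo \(2\), and \(e\) denotes the top Stiefel--Whitney class.  For
  a set \(J\) of sheets, let \(\nu_J\) be the sum of their normal spaces.  For
  \(0 \leq j<r\), let \(T_j\) be the manifold of \((k-j)\)-tuple points with a
  chosen set \(J\) of \(j\) sheets.  Its dimension is \(jm\).  Put
  \(N_j=\langle e(\nu_J),[T_j] \rangle\), so that \(N_0\) counts the
  \(k\)-tuple points.

  For \(0<a<r\), the immersions of \(\Delta_a(f)\) and \(\Delta_{k-a}(f)\) meet
  cleanly, and their intersection number is zero.  The part where they share
  \(j\) sheets is a covering of \(T_j\), with excess bundle \(\nu_J\).
  Counting the degrees of these coverings gives
  \begin{equation}
    \label{eq:relations}
    \sum_{j \leq a} \binom{k-2j}{a-j} N_j = 0 .
  \end{equation}
  Define integers \(c_j\) by \(z^k+z^{-k}=\sum_{j=0}^r c_j(z+z^{-1})^{k-2j}\).
  Then \(c_0=1\) and \(c_r=\pm 2\).  Comparing coefficients shows that the
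  \(c_j\) satisfy the relations~\eqref{eq:relations} over \(\setZ\) for
  \(0<a \leq r\).  The relations are triangular, so \(N_j=c_jN_0\) for
  \(j<r\).  The relation for \(a=r\) now gives
  \begin{equation}
    \label{eq:count}
    \sum_{j<r} \frac12 \binom{k-2j}{r-j} N_j = \frac{c_r}{2} N_0 = N_0 .
  \end{equation}

  The immersion of \(\Delta_r(f)\) also meets itself cleanly.  The unordered
  pairs sharing \(j<r\) sheets form a covering \(T'_j\) of \(T_j\) of degree
  \(\frac12\binom{k-2j}{r-j}\).  Here the excess bundle is
  \(\nu_J \otimes \lambda\), where \(\lambda\) is the line bundle of the double
  cover which orders the pair.  By~\eqref{eq:count}, it remains to prove
  \begin{equation}
    \label{eq:untwist}
    \langle e(\nu_J \otimes \lambda), [T'_j] \rangle
    = \langle e(\nu_J), [T'_j] \rangle .
  \end{equation}

  Let \(Y\) be the manifold of \((k-2j)\)-tuple points with an unordered
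  division of the sheets into two halves \(A\) and \(B\).  The bundle
  \(\lambda\) is defined over \(Y\).  Let \(y_i \in H^{im}(Y)\) be the class
  represented by the immersed manifold of points with \(i\) additional sheets.
  For \(i=j\) this manifold is \(T'_j\), and its normal bundle is \(\nu_J\).
  For a homogeneous class \(z\) put
  \(S(z)=\sum_i w_1(\lambda)^{\deg z-i} \mathrm{Sq}^i z\).  By Thom's formula
  for the Stiefel--Whitney classes, the two sides of~\eqref{eq:untwist} are
  the values of \(S(y_j)\) and \(y_j^2\) on \([Y]\).

  Let \(e_i \in H^{im}(Y)\) be the transfer of \(e(\nu_I)\) from the covering
  of \(Y\) formed by the \(i\)-element subsets \(I \subseteq A \cup B\).
  Intersecting \(Y\) with \(\Delta_i(f)\) gives \(\sum_l e_l y_{i-l}=0\) for
  \(i>0\).  So \(y_j\) is a polynomial in the \(e_i\).  Both \(S\) and
  squaring are additive and multiplicative, so it suffices to show that
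  \(S(e_i)=e_i^2\).

  Multiplication by \(+1\) on the sheets in \(A\) and by \(-1\) on those in
  \(B\) is an isomorphism \(\nu_I \otimes \lambda \cong \nu_I\).  Hence
  \(S(e(\nu_I)) = e(\nu_I)\, e(\nu_I \otimes \lambda) = e(\nu_I)^2\).  The
  transfer commutes with the Steenrod squares and with multiplication by
  \(w_1(\lambda)\), so indeed \(S(e_i)=e_i^2\).
\end{proof}

Let \(\chi\) be the normal Euler number of \(g\), taken with twisted integer
coefficients.  Since \(h\) is even, the Whitney--Mahowald congruence
\cite{Mahowald,Li} says that twice the number of double points of \(g\) is
congruent to
\[
  \chi + 2 \langle \bar w_1 \bar w_{h-1}, [\Delta_r(f)] \rangle \pmod 4 .
\]
By Massey's theorem \cite{Massey}, \(\bar w_{h-1}\) vanishes on a closed
\(h\)-manifold unless \(h\) is a power of \(2\).  That exception does not occur
for odd \(m \geq 3\), and it excludes a set of even \(m\) of density zero.  So
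we have to show that \(4 \mid \chi\).

The normal Euler number of the cover \(\Delta'_r(f)\) is \(r\chi\).  If \(m\)
is odd, then the normal bundle of this cover has a summand of odd rank, and so
\(\chi=0\).  Let \(m\) be even.  The Euler number of \(\pi_*\xi\) is a cobordism
invariant of \(h\)-manifolds with an \(r\)-structure.  Thus
Lemma~\ref{lem:herbert} gives
\[
  r\chi = \pm \langle e(r\nu), [Z_r(f)] \rangle .
\]
The bundle \(r\nu=(r/2)\nu \otimes \setC\) is complex, so this is the top normal
Chern number of \(Z_r(f)\), up to sign.  Lemma~\ref{lem:digits} with \(p=2\)
and \(l=0\) shows that \(4 \mid \chi\) for almost all even \(m\).

\subsection{Proof of the special cases}
\label{sec:proof-special}

The signature of \(\setC P^{d/2}\) is \(1\) when \(4 \mid d\).  So \(s(m)\)
divides a power of \(k\) by Theorem~\ref{th:realization}, and it is at most
\(m^C\) by Theorem~\ref{th:divisibility}(b).  Every \(k \geq 3\) is divisible
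by \(4\) or by an odd prime, so Theorem~\ref{th:divisibility}(a) applies.  The
denominators of the \(L\)-polynomial depend only on \(d\).  This gives the
lower bound in~\eqref{eq:growth}.

Next, let \(k\) be odd and \(d=2j>0\), and suppose that \(\Delta_k(f)\) is
cobordant to \((\setR P^2)^j\).  Then so is \(Z_k(f)\).  On \(Z_k(f)\) we have
\(w(\nu)=\bar w^a\), where \(ka \equiv 1 \pmod{2^d}\).  On \((\setR P^2)^j\) we
have \(\bar w=\prod_i(1+x_i)\), so the degree \(j\) part of \(\bar w^a\) has
nonzero product with \(\bar w_j=x_1 \dotsm x_j\).  Hence \(w_j(\nu) \neq 0\),
and \(m \geq j\).

Finally, let \(k=2^s+1\) and \(d=0\).  Put
\(\Theta=\mathrm{Sq}^{2^{s-1}m} \dotsm \mathrm{Sq}^{2m}\mathrm{Sq}^m\), and
let \(\overline\Theta\) be its conjugate in the Steenrod algebra.  The parity
of the number of \(k\)-tuple points is the value of \(u^k=u \cdot \Theta u\)
on the spherical class \([f]\).  This equals the value of
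\((\overline\Theta u) \cdot u\).  By a theorem of Silverman \cite{Silverman},
\(\overline\Theta\) has excess at least \(2^s-1\).  So it kills \(u\) unless
\(m \geq k-2\).

\end{document}
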